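\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\ca}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\bk}{\mathbf k}
\newcommand{\bj}{\mathbf j}
\newcommand{\bx}{\mathbf x}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The exact order of sampling widths of weighted Wiener spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

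\begin{abstract}
We determine the exact order, with all logarithmic factors, of the non-linear sampling widths of the weighted Wiener spaces $S^r_\theta\ca(\T^d)$ in $L_q$ for $d\ge2$, $0<\theta<2$, $2\le q\le\infty$ and smoothness above an explicit threshold. Function values turn out to be as powerful as arbitrary linear information, so the logarithmic oversampling known from compressed sensing is unnecessary. For $2<q<\infty$ this also determines, in our range of smoothness, the dimension-dependent logarithmic rate asked for by Moeller. The main step is a theorem of Kashin type for point evaluations on hyperbolic crosses. We also show that the conclusion is false for $d=1$ and for very small smoothness, where every choice of points loses a power of the logarithm. Sharp bounds for Besov spaces with mixed smoothness follow.
\end{abstract}

\maketitle

\section{Introduction}

Compressed sensing has become the main source of upper bounds for the non-linear sampling widths $\varrho_m$ of multivariate function classes. The weighted Wiener spaces $S^r_\theta\ca$ on the $d$-torus, see Definition \ref{def:wiener}, are the model case. Jahn, T.~Ullrich and Voigtlaender \cite{JUV} showed that non-linear recovery improves the main rate in these spaces. Their approach was developed further by Dai and Temlyakov \cite{DT}, Krieg \cite{Kri}, Moeller, Pozharska and T.~Ullrich \cite{MPU}, and Adcock, Brugiapaglia and Gupta \cite{ABG}. Our starting point is the bound of Moeller, Stasyuk and T.~Ullrich \cite[Corollary 6.2]{MSU}: for $2\le q\le\infty$ and $r>(1-1/\theta)_+$,
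\begin{equation}\label{old:upper}
\varrho_m(S^r_\theta\ca)_{L_q}\lesssim m^{-(r+\frac1\theta+\frac1q-1)}(\log m)^{(d-1)r+3(r+\frac1\theta+\frac1q-1)}.
\end{equation}
Lower bounds come from the Gelfand numbers $c_m$, which allow arbitrary linear measurements. For $0<\theta\le2$, $2\le q<\infty$ and $r>\frac12-\frac1q+(1-\frac1\theta)_+$, Moeller \cite{Mo} proved
\begin{equation}\label{old:lower}
c_m(S^r_\theta\ca)_{L_q}\asymp m^{-(r+\frac1\theta+\frac1q-1)}(\log m)^{(d-1)(r-\frac12+\frac1q)}.
\end{equation}

There are two gaps between \eqref{old:upper} and \eqref{old:lower}. The first is the oversampling by $(\log m)^3$ in the restricted isometry property of random Fourier matrices \cite{Bou,HR}. Burstein, Iosevich and Krause \cite{BIK1} recently removed one of these three logarithms. The second gap occurs for $q>2$ and grows with the dimension. Closing it is posed as an open problem in \cite{Mo}. In the Hilbert space case $\theta=q=2$ the exact order is known from Dolbeault, Krieg and M.~Ullrich \cite{DKU}. For $\theta<2$ their linear methods do not reach the lower bound.

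We close both gaps when the smoothness is not too small. Let $d\ge2$, $0<\theta<2$ and
\begin{equation}\label{r0}
r_0:=\Big(1-\frac1\theta\Big)_++\frac1{d-1}\Big(\frac1\theta-\frac12\Big).
\end{equation}
Theorem \ref{thm:main} states that for $r>r_0$
\begin{equation}\label{new:2}
\begin{split}
\varrho_m(S^r_\theta\ca)_{L_2}&\asymp m^{-(r+\frac1\theta-\frac12)}(\log m)^{(d-1)r},\\
\varrho_m(S^r_\theta\ca)_{L_\infty}&\asymp m^{-(r+\frac1\theta-1)}(\log m)^{(d-1)r},
\end{split}
\end{equation}
and that for $2<q<\infty$ and $r>r_0+1$
\begin{equation}\label{new:q}
\varrho_m(S^r_\theta\ca)_{L_q}\asymp m^{-(r+\frac1\theta+\frac1q-1)}(\log m)^{(d-1)(r-\frac12+\frac1q)}.
\end{equation}
For the mixed Wiener spaces ($\theta=1$) we have $r_0=1/(2d-2)$, so \eqref{new:2} covers the whole range $r>1/2$ of \cite{JUV} in every dimension $d\geq2$. No estimate for independent uniform points could give these results, since such points are not optimal for $d=2$, see Remark \ref{rem:iid}.

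Some restriction on $d$ and $r$ is necessary. Theorem \ref{thm:gap} gives an explicit $\gamma_\theta>0$ such that, for all $d\ge1$ and $\gamma<\gamma_\theta$,
\[
\varrho_m(S^r_\theta\ca)_{L_2}\gtrsim m^{-(r+\frac1\theta-\frac12)}(\log m)^{\gamma}.
\]
Hence the sampling widths are of strictly larger order than the Gelfand numbers if $(d-1)r<\gamma_\theta$, and in particular if $d=1$. We do not determine the exact order for $r\le r_0$, nor for $2<q<\infty$ and $r\le r_0+1$.

With the embeddings from \cite{MSU} the results carry over to Besov spaces. Corollary \ref{cor:besov} gives, for $0<\theta<2\le p<\infty$ and $r>r_0+\frac1\theta-\frac12$,
\[
\varrho_m(S^r_{p,\theta}B)_{L_2}\asymp m^{-r}(\log m)^{(d-1)(r+\frac12-\frac1\theta)}.
\]

The strategy is as follows. For $d\ge2$ a hyperbolic cross has about $\log m$ dyadic slices in each coordinate direction. If a function is spread over these slices, then its square function obeys a pointwise bound that is smaller by $\sqrt{\log m}$ than the bound for the function itself. Theorem \ref{thm:disc} shows that this gain pays for the usual logarithm in random sampling. What remains is concentrated on few slices in every direction. For this part the random points fail only on a subspace of small dimension, and a second sample, adapted to the first, controls that subspace. This gives Theorem \ref{thm:kernel}. For $q>2$ we replace each point by a cluster of $2^d$ points, which amounts to sampling a mixed derivative.

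Several ingredients are borrowed. The decomposition into amplitude levels goes back to Bourgain \cite{Bou} and Haviv and Regev \cite{HR}. From Burstein, Iosevich and Krause \cite{BIK1,BIK2} we take the idea of encoding the levels, from large to small, by the corrections of one online predictor. Uniform convexity was used for related purposes by Talagrand \cite{Tal} and by Gu\'edon, Mendelson, Pajor and Tomczak-Jaegermann \cite{GMPT}. The square function estimate is due to Chang, Wilson and Wolff \cite{CWW}. The density of the second sample comes from weighted least squares \cite{CM}.

\medskip
\noindent{\bf Notation.} We write $\T=[0,1)$, $a_+=\max\{a,0\}$, and $\#A$ for the cardinality of $A$. The symbol $|\cdot|$ is the Euclidean norm, except that $|\bj|=j_1+\dots+j_d$ for $\bj\in\N_0^d$. The norms of $L_p$ and $\ell_p$ are both written $\|\cdot\|_p$, and $p'$ is the conjugate exponent. By $P_B$ we denote the orthogonal projection in $L_2$ onto $B$, and $\mathcal T(Q)$ is the space of trigonometric polynomials with frequencies in $Q$. Constants $C$, and those hidden in $\lesssim$ and $\asymp$, may depend on $d,r,\theta,p,q$, but never on $m,n,N,H,\eps,\delta$. Throughout,
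\[
\alpha:=\frac1\theta-\frac12,\qquad \omega_\bk:=\prod_{i=1}^d(1+|k_i|),\quad\bk\in\Z^d.
\]

\section{Weighted Wiener spaces and sampling widths}

\begin{defi}[Weighted Wiener space]\label{def:wiener}
For $r\ge0$ and $0<\theta<\infty$, the space $S^r_\theta\ca$ consists of all $f\in L_1(\T^d)$ for which $\|f\|_{S^r_\theta\ca}:=\|(\omega_\bk^r\hat f(\bk))_\bk\|_\theta$ is finite. We write $\ca=S^0_1\ca$.
\end{defi}

Recall that $\#\{\bk:\omega_\bk\le2^n\}\asymp2^nn^{d-1}$. For $r>(1-1/\theta)_+$, H\"older's inequality shows that the Fourier series converges in $\ca$, uniformly on the unit ball of $S^r_\theta\ca$. We also use Stechkin's lemma \cite[Lemma 3.2]{MSU}: if $0<p<q$ and the $n$ largest entries of $x\in\ell_p$ are removed, then the rest has $\ell_q$-norm at most $(n+1)^{1/q-1/p}\|x\|_p$.

\begin{defi}[Non-linear sampling width]
For a quasi-normed space $\cF\hookrightarrow C(\T^d)$ let
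\[
\varrho_m(\cF)_{L_q}:=\inf_{\bx^1,\dots,\bx^m}\ \inf_{R:\mathbb C^m\to L_q}\ \sup_{\|f\|_\cF\le1}\|f-R(f(\bx^1),\dots,f(\bx^m))\|_q .
\]
\end{defi}

If $f$ vanishes at the points, then $f$ and $-f$ give the same data. Conversely, $R$ may return any element of the unit ball that fits the data. This gives the standard relation
\begin{equation}\label{radius}
\varrho_m(\cF)_{L_q}\asymp\inf_{\#X\le m}\sup\{\|f\|_q:\|f\|_\cF\le1,\ f|_X=0\}.
\end{equation}

\section{Discretization of inner products}

\begin{defi}
A finite-dimensional real normed space is \emph{$2$-convex with constant $c>0$} if
\[
\Big\|\frac{u+v}2\Big\|^2+\frac c4\|u-v\|^2\le\frac{\|u\|^2+\|v\|^2}2\qquad\text{for all }u,v.
\]
\end{defi}

This inequality holds in real and complex $\ell_\theta$, $1<\theta\le2$, with $c=\theta-1$, see \cite{BCL}. It passes with the same constant to multiples of the norm, subspaces, quotients and $\ell_2$-sums.

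Let $(\Omega,\mu)$ be a finite probability space. A \emph{Poisson sample of size $N$} is a list $X$ of independent points with law $\mu$ whose length is Poisson distributed with mean $N$. Repeated points are counted with multiplicity. We put
\[
\langle f,g\rangle=\int fg\,d\mu,\qquad \langle f,g\rangle_X=\frac1N\sum_{x\in X}f(x)g(x),\qquad\|f\|_X^2=\langle f,f\rangle_X.
\]
For $G=(G_1,\dots,G_H):\Omega\to\R^H$ we write
\[
g=G_1+\dots+G_H,\qquad\Psi(G)=|G|^2\exp\Big(\frac{g^2}{100|G|^2}\Big),
\]
with $\Psi(G)=0$ where $G=0$. Let $C_0\ge2$ be the absolute constant of Lemma \ref{lem:cww} below.

\begin{theorem}\label{thm:disc}
Let $0<\eps\le1/2$ and $H\in\N$ with $\log(1/\eps)\le H\le\eps^2N$. Let $\cF$ and $\cG$ be spaces of functions on $\Omega$ with values in $\R$ and $\R^H$, respectively. Assume that both are $2$-convex with constant $c$ and that
\begin{equation}\label{eval}
|f(x)|\le\sqrt N\|f\|_\cF,\qquad|G(x)|\le\sqrt{N/H}\,\|G\|_\cG,\qquad x\in\Omega.
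\end{equation}
Then, with probability at least $1-9e^{-H}$, a Poisson sample $X$ of size $N$ satisfies
\begin{equation}\label{disc}
|\langle f,g\rangle_X-\langle f,g\rangle|\le C\eps^{1/16}\max\{1,\|f\|_X\}
\end{equation}
for all $f\in\cF$ and $G\in\cG$ with
\begin{equation}\label{adm}
\|f\|_\cF\le\eps,\quad\|f\|_2\le1,\quad\|G\|_\cG\le\eps,\quad\max_\Omega|G|\le e^H,\quad\int\Psi(G)\,d\mu\le C_0 .
\end{equation}
The constant $C$ depends only on $c$.
\end{theorem}

We need two lemmas. The first is a form of the Chang--Wilson--Wolff inequality \cite{CWW} and supplies the last condition in \eqref{adm}. Let $\E_j$ be the averaging operator over the dyadic intervals of length $2^{-j}$ in $\T$. Put $\Delta_0=\E_0$ and $\Delta_j=\E_j-\E_{j-1}$.

\begin{lem}\label{lem:cww}
If $g=\E_Jg$ is real-valued and $G=(\Delta_jg)_{j=0}^J$, then $\int_\T\Psi(G)\le C_0\|g\|_2^2$.
\end{lem}

\begin{proof}
Let $g^*=\max_j|\E_jg|$, $\lambda>0$ and $0<\gamma\le1$. On $\{g^*>\lambda\}$ let $T$ be the first index with $|\E_Tg|>\lambda$. If $|g|>3\lambda$ and $|G|\le\gamma\lambda$, then $|\E_Tg|\le2\lambda$, and so $|\sum_{j>T}\Delta_jg|>\lambda$. For $j\geq1$ the function $\Delta_jg$ takes opposite values on the two halves of each dyadic interval of length $2^{1-j}$. Since $\cosh x\le e^{x^2/2}$, the conditional expectation of $\exp\sum_{j>T}(b\Delta_jg-b^2(\Delta_jg)^2/2)$ at time $T$ is at most $1$. Taking $b=\pm1/(\gamma^2\lambda)$ gives
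\[
\operatorname{meas}\{|g|>3\lambda,\ |G|\le\gamma\lambda\}\le2e^{-1/(2\gamma^2)}\operatorname{meas}\{g^*>\lambda\}.
\]
Let $u\ge6$ and $\gamma=6/u$. A point with $|g|\ge u|G|$ lies in the set on the left whenever $|g|/6\le\lambda<|g|/3$. Integration against $\lambda\,d\lambda$ and Doob's inequality yield
\[
\int_{\{|g|\ge u|G|\}}g^2\le96e^{-u^2/72}\|g\|_2^2 .
\]
Hence $\int\Psi(G)\le\big(e+96\sum_{u=6}^\infty e^{(u+1)^2/100-u^2/72}\big)\|g\|_2^2$.
\end{proof}

The second lemma is the usual analysis of the rule ``follow the regularized leader'' from online learning, see \cite{SS}.

\begin{lem}\label{lem:forecast}
Let $V$ be $2$-convex with constant $c$, and let $W>0$. Let $T_1,T_2,\dots$ be finitely many linear maps from $V$ to a Euclidean space with $|T_iv|\le W\|v\|$. Let $\phi_1,\phi_2,\dots$ be real concave functions on that space. There are \emph{forecasts} $a_i$, computed by a fixed rule from $T_1,\dots,T_i$ and $\phi_1,\dots,\phi_{i-1}$, such that for all $v\in V$
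\[
\sum_i\phi_i(T_iv)\le\frac{18}cW^2\|v\|^2+\sum_i\sup_b\big(\phi_i(b)-9|b-a_i|^2\big).
\]
\end{lem}

\begin{proof}
Let $v_i$ be the maximizer of $\Phi_i(v)=\sum_{l\le i}\phi_l(T_lv)-\frac{18}cW^2\|v\|^2$, and put $a_i=T_iv_{i-1}$. From $\Phi_{i-1}(\frac{v+v_{i-1}}2)\le\Phi_{i-1}(v_{i-1})$ and $2$-convexity we get
\[
\Phi_{i-1}(v)\le\max\Phi_{i-1}-9W^2\|v-v_{i-1}\|^2\le\max\Phi_{i-1}-9|T_iv-a_i|^2 .
\]
Thus $\max\Phi_i-\max\Phi_{i-1}$ is at most the $i$-th supremum, and $\max\Phi_0=0$.
\end{proof}

For a linear function $\phi_i(b)=y\cdot b$ the supremum equals $y\cdot a_i+|y|^2/36$.

\begin{proof}[Proof of Theorem \ref{thm:disc}]
Dividing $f$ by $\max\{1,\|f\|_X\}$, we may assume $\|f\|_X\le1$. Note that \eqref{eval} implies $|g(x)|\le\sqrt N\|G\|_\cG$.

\emph{Step 1. Symmetrization.} Let $R=e^{3H}$ and let $Z$ be a Poisson sample of size $RN$. Give its points independent labels $\xi_z=1,-1,0$ with probabilities $1/R$, $1/R$, $1-2/R$. The three label classes are independent Poisson samples. We realize $X$ as $\{\xi_z=1\}$ and put $X'=\{\xi_z=-1\}$ and $Z_1=X\cup X'$. Let $C_1=8C_0+10$. Call a pair $(f,G)$ with \eqref{adm} \emph{regular} if
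\[
\sum_{Z}\Psi(G)\le C_1RN,\qquad\sum_{Z_1}f^2\le C_1N .
\]
We claim that for each fixed $Z$ with $\#Z\le C_1RN$, with probability at least $1-4e^{-H}$ over the labels,
\begin{equation}\label{claim}
\Big|\sum_{z\in Z}\xi_zf(z)g(z)\Big|\le C\eps^{1/16}N\qquad\text{for all regular pairs.}
\end{equation}

This implies the theorem. Suppose that $\#X\le2N$ and that some pair violates \eqref{disc} with the constant $C+3$. Condition on $X$ and fix such a pair. Each point of $X$ contributes at most $e^{2H+H/100}\le R$ to $\sum_Z\Psi(G)$. The variance of $\langle f,g\rangle_{X'}$ is $N^{-1}\int f^2g^2d\mu\le\eps^2$. By the inequalities of Markov and Chebyshev, with probability at least $1/2$ we have $\#Z\le C_1RN$, the pair is regular, and $|\langle f,g\rangle_{X'}-\langle f,g\rangle|\le3\eps$. Then \eqref{claim} fails. So the supposed event has probability at most $8e^{-H}$. Finally, $\mathbb P(\#X>2N)\le e^{-N/3}\le e^{-H}$.

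From now on $Z$ is fixed, together with an order of its points.

\emph{Step 2. Encoding the size of $G$.} Let $b_0=\min\{e^H,\eps\sqrt{N/H}\}\ge1$, so that $|G|\le b_0$. Put $L=\lfloor\log_2b_0\rfloor$ and $\tau_l=2^{L-l}$ for $0\le l\le L$. We will repeatedly use
\begin{equation}\label{geo}
\sum_{l\ge i}\tau_l^2\le\tfrac43\tau_i^2 .
\end{equation}
Fix a $\frac12$-net of the unit sphere of $\R^H$ with at most $5^H$ elements.

We split $Z$ into sets $E_0,\dots,E_L$ depending on $G$. In pass $l=0,\dots,L-1$ we visit the points not yet assigned. One run of Lemma \ref{lem:forecast} on $\cG$, continued through all passes, gives at each visit a forecast $a$ of $G(z)$.
\begin{itemize}
\item If $|G(z)-a|\le\tau_l$, take $\phi=0$. Put $z$ into $E_l$ if and only if $|a|>2\tau_l$.
\item Otherwise choose $v$ in the net with $v\cdot(G(z)-a)\ge\tau_l/2$ and take $\phi(b)=\tau_lv\cdot b$. Put $z$ into $E_l$ if and only if $|G(z)|>2\tau_l$. Record $z$, $v$ and this decision.
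\end{itemize}
The remaining points form $E_L$, and the record of level $L$ is empty. Let $t=\tau_l$ on $E_l$. A point accepted in pass $l$ has $|G|>\tau_l$, and a rejected point has $|G|\le3\tau_l$. Hence
\begin{equation}\label{envelope}
|G|/6\le t\le\max\{1,|G|\}\quad\text{on }Z,
\end{equation}
and $\sum_Zt^2\le CRN$ for regular pairs. If the record of level $l$ has $K_l$ entries, Lemma \ref{lem:forecast} with $W^2=N/H$ gives
\[
\sum_lK_l\tau_l^2\le C\eps^2N/H .
\]

The records of levels $0,\dots,l$ form a \emph{history of level $l$}. It determines $E_0,\dots,E_l$, because the procedure can be replayed from it. The family of all histories does not depend on the labels. Each record is a subset of a fixed set with at most $M=2\cdot5^HC_1RN$ elements. With $K=\eps^2Ne^{-2H}$, assign to a history of level $l$ the cost
\[
\kappa_l=H+\sum_{i\le l}\big(1+K+K_i\log(M/K)\big).
\]
Since $\sum_k\binom{\lfloor M\rfloor}k(K/M)^k\le e^K$, we have
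\begin{equation}\label{kraft}
\sum_l\ \sum_{\text{histories of level }l}e^{-\kappa_l}\le e^{-H}.
\end{equation}
Moreover $\log(M/K)\le CH$. By \eqref{geo}, the histories of any one $G$ therefore satisfy
\begin{equation}\label{cost}
\sum_l\tau_l^2\kappa_l\le Cb_0^2(H+K)+CH\sum_lK_l\tau_l^2\le C\eps^2N .
\end{equation}

For a fixed history, the mean of $\exp\#(E_l\cap Z_1)$ is at most $\exp(4\#E_l/R)$. By \eqref{kraft}, outside an event of probability $e^{-H}$ all histories satisfy $\#(E_l\cap Z_1)\le4\#E_l/R+\kappa_l$. For regular pairs this gives
\begin{equation}\label{tsum}
\sum_{Z_1}t^2\le CN .
\end{equation}

\emph{Step 3. Large values of $g$.} Let $A=1+\lceil\eps^{-1/16}\rceil$. We show that, outside an event of probability $e^{-H}$, all regular pairs satisfy
\begin{equation}\label{spikes}
\sum_{z\in Z_1,\ |g(z)|>At(z)}g(z)^2\le CA^{-2}N .
\end{equation}
Put $s=1/28800$ and
\[
\beta=\frac2R\sum_{y\in\Z,\,|y|\ge A}e^{-sy^2/16}\le\frac C{A^2R},\qquad p(u)=\frac\beta s\big(e^{8su^2}-1\big).
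\]
Put also $\tilde p(a)=\min\{p(a/2),2a^2\}$. Let $y=(y_z)$ have integer entries, each zero or of modulus at least $A$. Visit $E_0,E_1,\dots$ in order and apply Lemma \ref{lem:forecast} to the functionals $G\mapsto g(z)$, with $W^2=N$ and
\[
\phi_z(b)=t^2\big(y_zb/t-y_z^2/2-p(b/t)\big),\qquad t=t(z).
\]
Write the forecasts as $t(z)a_z$. For $z\in E_l$ the number $a_z$ depends only on the history of level $l$ and on the entries of $y$ preceding $z$.

We have $y_z(u-a)-(u-a)^2\le y_z^2/4$ and $y_za\le y_z^2/8+2a^2$. Distinguishing whether $|u|\geq|a|/2$, we also have $p(u)+8(u-a)^2\ge\tilde p(a)$. The lemma thus gives
\begin{equation}\label{regret}
\sum_Z\phi_z(g(z))\le C\eps^2N+\sum_Zt^2\big(D_z-y_z^2/8\big),\qquad D_z:=2a_z^2\mathbf 1_{\{y_z\ne0\}}-\tilde p(a_z).
\end{equation}

Fix a history of level $l$ and write $E_{\le l}=E_0\cup\dots\cup E_l$. We claim that
\begin{equation}\label{supermart}
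\sum_y\Big(\frac2R\Big)^{\#\operatorname{supp}y}\exp\Big(s\sum_{E_l}D_z-\sum_{E_{\le l}}\Big(\frac{sy_z^2}{16}+\beta\Big)\Big)\le1,
\end{equation}
where $y$ runs over all such vectors on $E_{\le l}$. To see this, sum over the entries of $y$ from the last to the first. A point of $E_l$ contributes the factor $e^{-\beta-s\tilde p(a_z)}(1+\beta e^{2sa_z^2})$. This is at most $1$, because
\[
\log(1+\beta e^x)\le\beta+\min\{\beta(e^x-1),x\},\qquad x\ge0 .
\]
An earlier point contributes $e^{-\beta}(1+\beta)\le1$. This proves \eqref{supermart}.

The factor $(2/R)^{\#\operatorname{supp}y}$ is the probability that $y$ is supported in $Z_1$. By Markov's inequality and \eqref{kraft}, outside an event of probability $e^{-H}$,
\[
\sum_{E_l}D_z\le\frac{\kappa_l}s+\sum_{E_{\le l}}\Big(\frac{y_z^2}{16}+\frac\beta s\Big)
\]
for all histories and all $y$ supported in $Z_1$. Multiply by $\tau_l^2$, sum over $l$, and use \eqref{geo} and \eqref{cost}. The resulting term $\sum t^2y_z^2/12$ is absorbed in \eqref{regret}, and we obtain
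\[
\sum_Z\phi_z(g(z))\le C\eps^2N+C\beta\sum_Zt^2\le CA^{-2}N .
\]
The function $t\mapsto t^2p(g/t)$ is non-increasing. So \eqref{envelope} and $288s=1/100$ give
\[
\sum_Zt^2p(g/t)\le\frac\beta s\sum_Z\Psi(G)\le CA^{-2}N.
\]
Now let $y_z$ be $u=g(z)/t(z)$ rounded towards zero if $z\in Z_1$ and $|u|>A$, and let $y_z=0$ otherwise. In the first case $y_zu-y_z^2/2\ge(u^2-1)/2\ge u^2/4$. This proves \eqref{spikes}.

\emph{Step 4. The bounded part.} Condition on $Z_1$, so that the $\xi_z$, $z\in Z_1$, are independent signs. Let $[\,\cdot\,]_A$ denote truncation to $[-A,A]$, and put $\psi(u)=[u_1]_{A^2}[u_2]_A$ on $\R^2$. Then $|\psi|\le A^3$, and $\psi$ is $2A^2$-Lipschitz. With $u_z=(f(z),g(z))/t(z)$ we have
\[
|fg-t^2\psi(u_z)|\le|fg|\mathbf 1_{\{|g|>At\}}+f^2/A .
\]
By \eqref{spikes} and the Cauchy--Schwarz inequality, these errors sum over $Z_1$ to at most $CN/A$.

Let $\eta=\sqrt\eps$. Visit $E_0\cap Z_1,E_1\cap Z_1,\dots$ in order. Apply Lemma \ref{lem:forecast} on the $\ell_2$-sum of $\cF$ and $\cG$ to the maps $(f,G)\mapsto(f(z),g(z))$, with $\phi_z(b)=\eta t(z)y_z\cdot b$ and $y_z\in\Z^2$. Write the forecasts again as $t(z)a_z$. For a fixed history of level $l$ and fixed $y$ on $E_{\le l}\cap Z_1$, they do not depend on the signs. We have $\sum_{y\in\Z^2}e^{-|y|^2/\eta}\le(1+2\eta)^2\le e^{4\eta}$. Also $\cosh(\lambda\psi)\le e^{\eta/2}$ for $\lambda=\eps^{1/4}A^{-3}$. Hence, by \eqref{kraft}, outside an event of probability $2e^{-H}$,
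\begin{equation}\label{hoeff}
\lambda\Big|\sum_{E_l\cap Z_1}\xi_z\psi(a_z)\Big|\le\kappa_l+\sum_{E_{\le l}\cap Z_1}\Big(\frac{|y_z|^2}\eta+5\eta\Big)
\end{equation}
for all histories and all $y$.

For a given regular pair, choose $y_z$ successively by rounding both coordinates of $(u_z-a_z)/\eta$ towards zero. Then
\[
y_z\cdot(u_z-a_z)\ge\eta|y_z|^2,\qquad|u_z-a_z|\le\eta(2+|y_z|^2).
\]
By the first inequality and Lemma \ref{lem:forecast}, $\sum t^2|y_z|^2\le C\eps^2N/\eta^2=C\eps N$. Multiply \eqref{hoeff} by $\tau_l^2$ and sum, using \eqref{geo}, \eqref{cost} and \eqref{tsum}. This gives $|\sum\xi_zt^2\psi(a_z)|\le CA^3\eps^{1/4}N$. Replacing $a_z$ by $u_z$ costs at most $CA^2\eta N$. Altogether the sum in \eqref{claim} is at most
\[
C\big(A^{-1}+A^3\eps^{1/4}+A^2\eps^{1/2}\big)N\le C\eps^{1/16}N .
\]
The exceptional events of Steps 2--4 have total probability at most $4e^{-H}$.
\end{proof}

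\section{A theorem of Kashin type for point evaluations}

In this section $d\ge2$, and for $n\in\N$ we put
\[
N=2^nn^{d-1},\qquad w_\bk=\max\{1,2^{-n}\omega_\bk\}.
\]

\begin{theorem}\label{thm:kernel}
Let $0<\theta<2$ and $r>r_0$. For all large $n$ there is a set $X_n\subset\T^d$ with at most $4N$ points such that every $f\in S^r_\theta\ca$ vanishing on $X_n$ satisfies
\begin{equation}\label{kernel}
\|f\|_2\le CN^{-\alpha}\|w^r\hat f\|_\theta .
\end{equation}
\end{theorem}

\begin{rem}
Let $Q=\{\bk:\omega_\bk\le2^n\}$ and $0<\lambda<1$. Apply the theorem with $\theta=1$ and with $n$ decreased by a constant. For large $n$ we get at most $\lambda\#Q$ points such that
\[
c_\lambda\sqrt{\#Q}\,\|\hat f\|_2\le\|\hat f\|_1\le\sqrt{\#Q}\,\|\hat f\|_2
\]
for all $f\in\mathcal T(Q)$ vanishing at these points. Thus point evaluations produce Euclidean sections of $\ell_1$ as in Kashin's theorem \cite{Kas}. For general bounded orthonormal systems a logarithmic loss is unavoidable, see \cite{Tal,GMPT}.
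\end{rem}

It suffices to treat $1<\theta<2$. Indeed, let $\theta\le1$. Choose $\theta_1\in(1,2)$ and put $\vartheta=(1/\theta_1-1/2)/\alpha$. Since $r/\alpha>1/(d-1)$, the number $\vartheta r$ exceeds the threshold \eqref{r0} for $\theta_1$ when $\theta_1$ is close to $1$. H\"older's inequality gives
\[
\|w^{\vartheta r}\hat f\|_{\theta_1}\le\|w^r\hat f\|_\theta^\vartheta\,\|f\|_2^{1-\vartheta}.
\]
So \eqref{kernel} for $(\theta_1,\vartheta r)$ implies \eqref{kernel} for $(\theta,r)$.

Let now $1<\theta<2$. Then $r_0\le1/2$, and we may decrease $r$ so that $r<1/\theta$. Fix numbers $\nu_1,\nu,r_1,a$ with
\begin{equation}\label{param}
\frac1{d-1}<\nu_1<\nu,\qquad\frac1{\theta'}<r_1<r-\alpha\nu,\qquad r<a<\frac1\theta .
\end{equation}

\subsection{Haar expansions}

Let $\Delta^{(i)}_s$ be the operator $\Delta_s$ acting in the $i$-th variable. Put $\Delta_\bj=\Delta^{(1)}_{j_1}\cdots\Delta^{(d)}_{j_d}$, and let $W_\bj$ be its range on real functions. We have $\dim W_\bj\le2^{|\bj|}$. The squares of the normalized Haar functions in $W_\bj$ sum to a constant. Hence every finite sum $W$ of such spaces satisfies
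\begin{equation}\label{nik}
\|v\|_\infty^2\le\dim W\,\|v\|_2^2,\qquad v\in W .
\end{equation}
Let $J$ be a large fixed integer multiple of $n$, and let $\cV$ be the sum of the $W_\bj$ with $\bj\in\{0,\dots,J\}^d$. We identify these step functions with functions on the grid $\Omega=2^{-J}\Z^d\cap\T^d$. For $v\in\cV$ put
\[
G^{(i)}v=(\Delta^{(i)}_sv)_{s=0}^J,\qquad v_l=\sum_{\ell(\bj)=l}\Delta_\bj v,\qquad\text{where }\ell(\bj)=(|\bj|-n)_+ .
\]
By Lemma \ref{lem:cww} and Fubini's theorem, $\int\Psi(G^{(i)}v)\le C_0\|v\|_2^2$.

To transfer the Wiener norm to $\cV$, let
\[
\sigma_{\bj,\bk}=\prod_{i=1}^d\min\Big\{\frac{2^{j_i}}{1+|k_i|},\frac{1+|k_i|}{2^{j_i}}\Big\}.
\]
For $v\in W_\bj$ let $\|v\|_\bj$ be the infimum of $\|(\sigma_{\bj,\bk}^a\hat\varphi(\bk))_\bk\|_\theta$ over all real $\varphi\in\ca$ with $\Delta_\bj\varphi=v$. Such $\varphi$ exist since $\ca$ is dense in $L_2$. For $v\in\cV$ define
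\[
\|v\|_*=N^{-\alpha}\Big(\sum_\bj2^{r_1\theta\ell(\bj)}\|\Delta_\bj v\|_\bj^\theta\Big)^{1/\theta},\qquad
\|v\|_{*,i}=n^\alpha\Big(\sum_s\|\Delta^{(i)}_sv\|_*^2\Big)^{1/2}.
\]
These quantities do not increase when Haar blocks of $v$ are deleted.

\begin{lem}\label{lem:haar}
{\rm(i)} Both are $2$-convex norms with constant $\theta-1$, and
\[
\|v\|_\infty\lesssim\sqrt N\|v\|_*,\qquad\max|G^{(i)}v|\lesssim\sqrt{N/n}\,\|v\|_{*,i}.
\]
{\rm(ii)} Let $f$ be real with $N^{-\alpha}\|w^r\hat f\|_\theta\le\delta$, and let $u=P_\cV f$. Then
\[
\|u_l\|_*\lesssim\delta2^{-(r-r_1)l},\qquad\|f-u\|_\infty\le\delta/N .
\]
\end{lem}

\begin{proof}
For $e_k(x)=e^{2\pi\mathrm ikx}$ we have $|\E_je_k|\lesssim2^j/(1+|k|)$ and $|e_k-\E_je_k|\lesssim|k|2^{-j}$. Therefore $\|\Delta_\bj\varphi\|_\infty\lesssim\sum_\bk\sigma_{\bj,\bk}|\hat\varphi(\bk)|$. Since $(1-a)\theta'>1$, we have $\sum_\bk\sigma_{\bj,\bk}^{(1-a)\theta'}\lesssim2^{|\bj|}$. H\"older's inequality gives
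\begin{equation}\label{block}
\|v\|_\infty\lesssim2^{|\bj|/\theta'}\|v\|_\bj,\qquad v\in W_\bj .
\end{equation}
In particular $\|\cdot\|_*$ is a norm. It is a quotient norm of a real-linear subspace of $\ell_\theta$, and $\|\cdot\|_{*,i}$ is an $\ell_2$-sum of its restrictions. This proves $2$-convexity. Since $r_1\theta'>1$,
\[
\sum_\bj2^{|\bj|-r_1\theta'\ell(\bj)}\lesssim N,\qquad\sum_{\bj:\,j_i=s}2^{|\bj|-r_1\theta'\ell(\bj)}\lesssim2^nn^{d-2}=N/n .
\]
The second estimate uses $d\ge2$. Now (i) follows from \eqref{block}, H\"older's inequality and $\alpha+1/\theta'=1/2$.

For (ii), note that $2^{\ell(\bj)}\le w_\bk/\sigma_{\bj,\bk}$ and $\sum_\bj\sigma_{\bj,\bk}^{(a-r)\theta}\lesssim1$. Taking $\varphi=f$ we get
\[
\sum_{\bj\in\N_0^d}2^{r\theta\ell(\bj)}\|\Delta_\bj f\|_\bj^\theta\lesssim\|w^r\hat f\|_\theta^\theta\le(\delta N^\alpha)^\theta .
\]
This gives the bound for $u_l$. With \eqref{block} it also gives
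\[
\|f-u\|_\infty\lesssim\delta N^\alpha2^{nr}\sum_{|\bj|>J}2^{-(r-1/\theta')|\bj|}.
\]
The last claim follows if the fixed ratio $J/n$ is large enough.
\end{proof}

\subsection{Functions concentrated on few slices}

Let $0<\delta<1/2$ and $n_l=\lfloor\delta n2^{-\nu l}\rfloor$. A \emph{pattern} is a family of sets $I_{l,i}\subset\{0,\dots,J\}$ with $\#I_{l,i}=n_l$, where $l\ge0$ and $1\le i\le d$. It defines the spaces
\[
U_l=\bigoplus\{W_\bj:\ell(\bj)=l,\ \bj\in I_{l,1}\times\dots\times I_{l,d}\},\qquad V_l=\bigoplus_{l'\ge l}U_{l'} .
\]
The space $V_l$ depends only on the \emph{$l$-tail} $(I_{l',i})_{l'\ge l,\,i\le d}$ of the pattern.

\begin{lem}\label{lem:heavy}
Let $\delta$ be sufficiently small and fixed, and let $X$ be a uniform Poisson sample of size $N$ in $\Omega$. With probability tending to $1$ as $n\to\infty$, there is a subspace $B\subset\cV$ with $\dim B\le N/n^2$ such that
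\[
\|P_{V_0}u\|_2^2\le4\|P_{V_0}u\|_X^2+4\|P_Bu\|_2^2
\]
for all patterns and all $u\in\cV$.
\end{lem}

\begin{proof}
Only the $O(\log n)$ levels with $n_l\ge1$ matter, and $l$ ranges over these. Put
\[
H_l=\lceil\sqrt\delta\,n2^{-\nu_1l}\rceil,\qquad\eps_l=C_2\delta^{1/4}2^{-(\nu_1(d-1)-1)l/2}.
\]
Then $H_l\ge n_l$ and $H_l\ge\sqrt\delta\,n^{1-\nu_1/\nu}$. The logarithm of the number of $l$-tails is at most
\[
d\sum_{l'\ge l}n_{l'}\log\frac{e(J+1)}{n_{l'}}\lesssim\delta\log(1/\delta)\,n2^{-\nu_1l}.
\]
So for small $\delta$ there are at most $e^{H_l/2}$ of them.

\emph{Step 1. Adding one level.} Choosing $j_2,\dots,j_{d-1}$ and summing over $j_d$, we find $\dim\Delta^{(1)}_sU_l\le2^{n+l+1}n_l^{d-2}$. For a suitable $C_2$ and large $n$ it follows that
\begin{equation}\label{dims}
H_l\dim\Delta^{(1)}_sU_l\le\eps_l^2N,\qquad\dim V_l\le\eps_l^2N .
\end{equation}
Let $\cF=V_l$ with norm $\eps_l\|f\|_2$, and let $\cG=\{G^{(1)}g:g\in U_l\}$ with norm $\eps_l\|g\|_2$. Only the components $s\in I_{l,1}$ can be non-zero, so we regard the elements of $\cG$ as $\R^{H_l}$-valued. By \eqref{nik} and \eqref{dims}, Theorem \ref{thm:disc} applies with $H_l$ and $\eps_l$ for large $n$. Its conclusion holds for all $l$ and all $l$-tails, except with probability at most $9\sum_le^{-H_l/2}\to0$. We work on this event. Let $\gamma_l=C\eps_l^{1/16}$ be the constant in \eqref{disc}. For small $\delta$ we have $\sum_l\gamma_l\le1/16$.

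Write $h\in V_l$ as $h=g+v$ with $g\in U_l$ and $v\in V_{l+1}$. Suppose $\|h\|_2=1$ and $\max|G^{(1)}g|\le e^{H_l}$. Then \eqref{disc} with $f=g$ and with $f=v$ gives
\[
\|g\|_X^2\ge\|g\|_2^2-\gamma_l,\qquad|\langle v,g\rangle_X|\le\gamma_l(1+\|v\|_X^2).
\]
The first inequality is trivial if $\|g\|_X\ge1$. Consequently the quadratic form
\[
\mathcal Q(h)=\|h\|_X^2-(1-2\gamma_l)\|v\|_X^2-\|g\|_2^2+3\gamma_l\|h\|_2^2
\]
is non-negative at every such $h$.

Suppose $\mathcal Q$ is negative definite on a subspace with orthonormal basis $e_1,\dots,e_D$. Consider $h=D^{-1/2}\sum\pm e_i$ with random signs. There are at most $e^{Cn}$ functionals $h\mapsto\Delta^{(1)}_sg(x)$, and each has norm at most $\sqrt{N/H_l}$. By Hoeffding's inequality, for some choice of signs all of them have modulus at most $C\sqrt{nN/(H_lD)}$. Then $|G^{(1)}g|^2\le CnN/D$ everywhere. Since $\mathcal Q(h)<0$, we must have $CnN/D>e^{2H_l}$. For large $n$ this forces $D\le Ne^{-H_l}$. Thus $\mathcal Q\ge0$ on a subspace of $V_l$ of codimension at most $Ne^{-H_l}$.

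\emph{Step 2. Descending through the levels.} Let $c_l=\frac12-4\sum_{l'\ge l}\gamma_{l'}\in[\frac14,\frac12]$. We construct subspaces $B_l\subset V_l$, depending only on $X$ and the $l$-tail, with
\begin{equation}\label{induct}
\|h\|_X^2+\|P_{B_l}h\|_2^2\ge c_l\|h\|_2^2,\qquad h\in V_l .
\end{equation}
Beyond the last level take $B_l=V_l=\{0\}$. Suppose $B_{l+1}$ is given. If $\mathcal Q(h)\ge0$, then
\begin{equation}\label{almost}
\|h\|_X^2+\|P_{B_{l+1}}h\|_2^2\ge(1-2\gamma_l)c_{l+1}\|v\|_2^2+\|g\|_2^2-3\gamma_l\|h\|_2^2\ge c_l\|h\|_2^2 .
\end{equation}
On the orthogonal complement of $B_{l+1}$ in $V_l$ define
\[
\Sigma(z)=\min_{b\in B_{l+1}}\big(\|z+b\|_X^2+(1-c_l)\|b\|_2^2\big).
\]
This is a non-negative quadratic form, and the minimizer $b(z)$ is linear in $z$. Let $B'$ be the span of its eigenvectors with eigenvalue less than $c_l$. For $0\ne z\in B'$ the function $h=z+b(z)$ violates \eqref{almost}. Hence $\dim B'\le Ne^{-H_l}$ by Step 1. Moreover $\Sigma(z)+\|P_{B'}z\|_2^2\ge c_l\|z\|_2^2$ for all $z$. This is \eqref{induct} for $B_l=B_{l+1}\oplus B'$.

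Let $B$ be the span of the spaces $B'$ over all $l$ and all $l$-tails. Then $\dim B\le N\sum_le^{-H_l/2}\le N/n^2$ for large $n$. For each pattern we have $B_0\subset B\cap V_0$, so $\|P_{B_0}P_{V_0}u\|_2=\|P_{B_0}u\|_2\le\|P_Bu\|_2$. The lemma follows from \eqref{induct} with $l=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
We first choose $\delta$ small and then $n$ large. Let $H=J+1$ and $\eps=C_3\sqrt\delta$ with a large constant $C_3$. Since $e^H\ge\sqrt N$, the fourth condition in \eqref{adm} follows from the third.

\emph{The points.} By Lemma \ref{lem:haar}, for each $i$ Theorem \ref{thm:disc} applies to $\cF=\cV$ with norm $C\|v\|_*$ and to $\cG=\{G^{(i)}v:v\in\cV\}$ with norm $C\|v\|_{*,i}$. Fix a uniform sample $X$ with at most $2N$ points for which these $d$ conclusions and that of Lemma \ref{lem:heavy} hold.

Let $b_1,\dots,b_D$ be an orthonormal basis of $B$, and put $\rho=\frac12(1+D^{-1}\sum b_i^2)$. (If $B=\{0\}$, no second sample is needed.) Apply Theorem \ref{thm:disc} once more, now to the measure with density $\rho$. Take $\cF=\{v/\sqrt\rho:v\in\cV\}$ with norm $C\|v\|_*$, and $\cG=\{(b/\sqrt\rho,0,\dots,0):b\in B\}$ with norm $\eps\|b\|_2$. Condition \eqref{eval} holds because $\rho\ge1/2$ and
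\[
Hb^2/\rho\le2HD\|b\|_2^2\le\eps^2N\|b\|_2^2
\]
for large $n$. Here $\int\Psi(G)\,d\mu=e^{1/100}\|b\|_2^2$. Fix a sample $Y$ with at most $2N$ points for which the conclusion holds, and let $X_n=X\cup Y$.

\emph{The estimate.} It suffices to consider real $f$. Suppose that $f$ vanishes on $X_n$, that $\|f\|_2=1$, and that $N^{-\alpha}\|w^r\hat f\|_\theta\le\delta$. We derive a contradiction. By Lemma \ref{lem:haar}, $u=P_\cV f$ satisfies $1-\delta\le\|u\|_2\le1$, $\|u\|_*\lesssim\delta$, and $|u|\le\delta/N$ on $X_n$.

Let $I_{l,i}$ consist of the $n_l$ indices $s$ for which $\|\Delta^{(i)}_su_l\|_*$ is largest. For this pattern write
\[
u=h+g_1+\dots+g_d,\qquad h=P_{V_0}u .
\]
Here $g_i$ is the sum of those $\Delta_\bj u$ for which $i$ is the first index with $j_i\notin I_{\ell(\bj),i}$. We have $\|g_i\|_*\le\|u\|_*$ and $\sum_s\|\Delta^{(i)}_su_l\|_*^\theta=\|u_l\|_*^\theta$. Stechkin's lemma and \eqref{param} give
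\[
\|g_i\|_{*,i}\le\sum_{l\ge0}n^\alpha(n_l+1)^{-\alpha}\|u_l\|_*\lesssim\delta^{1-\alpha}\sum_{l\ge0}2^{(\alpha\nu-r+r_1)l}\lesssim\sqrt\delta .
\]
Thus \eqref{disc} applies to the pairs $(u,G^{(i)}g_i)$ and $(g_i,G^{(i)}g_i)$. Since $\|g_i\|_\infty\le\sqrt N$, we have $|\langle u,g_i\rangle_X|\le2\delta$. The first pair therefore gives
\[
\|g_i\|_2^2=\langle u,g_i\rangle\lesssim\delta^{1/32}.
\]
The second gives $\|g_i\|_X^2\lesssim\delta^{1/32}\max\{1,\|g_i\|_X\}$, and hence $\|g_i\|_X^2\lesssim\delta^{1/32}$. It follows that $\|h\|_X^2\lesssim\delta^{1/32}$.

In the same way the sample $Y$ gives $|\langle u,b\rangle|\lesssim\delta^{1/32}$ for all $b\in B$ with $\|b\|_2=1$. This means $\|P_Bu\|_2\lesssim\delta^{1/32}$. Lemma \ref{lem:heavy} now yields $\|h\|_2^2\lesssim\delta^{1/32}$. Altogether $\|u\|_2^2\lesssim\delta^{1/32}$, which is false for small $\delta$.
\end{proof}

\section{Asymptotic bounds for sampling widths}

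\subsection{Weighted Wiener spaces}

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $0<\theta<2$, and let $r_0$ be given by \eqref{r0}.

{\rm(i)} If $r>r_0$ and $q\in\{2,\infty\}$, then
\[
\varrho_m(S^r_\theta\ca)_{L_q}\asymp m^{-(r+\frac1\theta+\frac1q-1)}(\log m)^{(d-1)r}.
\]

{\rm(ii)} If $r>r_0+1$ and $2<q<\infty$, then
\[
\varrho_m(S^r_\theta\ca)_{L_q}\asymp m^{-(r+\frac1\theta+\frac1q-1)}(\log m)^{(d-1)(r-\frac12+\frac1q)}.
\]
\end{theorem}

\begin{proof}
We use \eqref{radius}. Throughout, $N=2^nn^{d-1}\asymp m$, so that $2^n\asymp m(\log m)^{1-d}$. Let $\beta=\frac12-\frac1q$.

\emph{Upper bounds.} Choose $n$ maximal with $4(2^d+1)N\le m$. Let $\|f\|_{S^r_\theta\ca}\le1$ and let $f$ vanish on $X_n$. Split the frequencies at $\omega_\bk=2^{n-n_0}$. Theorem \ref{thm:kernel} and H\"older's inequality give
\[
\|f\|_2\le C2^{-\alpha n_0}\|f\|_2+CN^{-\alpha}2^{-(n-n_0)r},
\]
with $C$ independent of $n_0$. Fixing $n_0$ large, we obtain
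\begin{equation}\label{L2}
\|f\|_2\lesssim N^{-\alpha}2^{-nr}.
\end{equation}
This is the bound for $q=2$.

For $q=\infty$ we show $\|f\|_\ca\lesssim N^{1/2-\alpha}2^{-nr}$. Any $O(N)$ Fourier coefficients contribute $O(\sqrt N\|f\|_2)$. This covers the frequencies with $\omega_\bk\le2^n$ and the $N$ largest of the other coefficients. If $\theta<1$, the rest is at most $N^{1-1/\theta}2^{-nr}$ by Stechkin's lemma. If $\theta\ge1$, it is at most $\|(\omega_\bk^{-r})_{\omega_\bk>2^n}\|_{\theta'}\lesssim N^{1-1/\theta}2^{-nr}$.

Now let $2<q<\infty$ and $r-1>r_0$. Let $X_n'$ be the set from Theorem \ref{thm:kernel} for the smoothness $r-1$. For $\tau>0$ let $D_\tau$ be the Fourier multiplier with symbol
\[
\prod_{i=1}^d\Big(1+\frac{e^{2\pi\mathrm ik_i\tau}-1}\tau\Big).
\]
The modulus of the symbol is at most $(2\pi)^d\omega_\bk$. It is at least $\omega_\bk$ if $\max_i|k_i|\le1/(4\tau)$, since then $|\sin(2\pi k_i\tau)|\ge4|k_i|\tau$. The value $D_\tau f(\bx)$ is a linear combination of the values of $f$ on $\bx+\{0,\tau\}^d$.

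Let $f$ vanish on $X_n\cup(X_n'+\{0,\tau\}^d)$, a set of at most $m$ points. Then $D_\tau f$ vanishes on $X_n'$, and $\|D_\tau f\|_{S^{r-1}_\theta\ca}\lesssim1$. Let $f_\tau$ be the Fourier partial sum over $\max_i|k_i|\le1/(4\tau)$. By \eqref{L2} for the smoothness $r-1$,
\[
\|\omega\hat f_\tau\|_2\le\|D_\tau f\|_2\lesssim N^{-\alpha}2^{-n(r-1)}
\]
uniformly in $\tau$. We use the Sobolev embedding $\|\varphi\|_q\lesssim\|\omega^\beta\hat\varphi\|_2$, see \cite[Section 3.4]{DTU}. Together with H\"older's inequality and \eqref{L2} it gives
\[
\|f_\tau\|_q\lesssim\|f\|_2^{1-\beta}\|\omega\hat f_\tau\|_2^\beta\lesssim N^{-\alpha}2^{-n(r-\beta)}.
\]
Finally, $\|f-f_\tau\|_\infty\to0$ as $\tau\to0$, uniformly on the unit ball. A sufficiently small $\tau$ gives the upper bound in (ii).

\emph{Lower bounds.} These also follow from the Gelfand numbers in \cite{Mo}; we include a short argument. Let $Q$ be the union of the disjoint rectangles $R_\bj=\Z^d\cap\prod_i[2^{j_i},2^{j_i+1})$ with $|\bj|=n$. Take $n$ minimal with $\#Q\ge2m$. Given $m$ points, the space $K$ of all $f\in\mathcal T(Q)$ vanishing there has dimension at least $\#Q/2$. By H\"older's inequality, $\|f\|_{S^r_\theta\ca}\lesssim2^{nr}N^\alpha\|f\|_2$ on $K$.

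The functions
\[
2^{-n/2}\sum_{\bk\in R_\bj}e^{2\pi\mathrm i\bk\cdot(\bx-\mathbf y)},\qquad|\bj|=n,\quad y_i\in2^{-j_i}\Z\cap\T,
\]
form an orthonormal basis of $\mathcal T(Q)$. For $2\le q<\infty$ their $L_{q'}$-norms are $O(2^{-n\beta})$, by the standard estimate for the Dirichlet kernel. Since $P_K$ has trace at least $\#Q/2$, one basis function $\psi$ satisfies $\langle P_K\psi,\psi\rangle\ge1/2$. Then $f=P_K\psi$ has $\|f\|_2\le1$ and $\|f\|_q\gtrsim2^{n\beta}$, as required. For $q=\infty$, the squared moduli of an orthonormal basis of $K$ sum to at least $\dim K$ at some point. This yields $f\in K$ with $\|f\|_2=1$ and $\|f\|_\infty\gtrsim\sqrt N$.
\end{proof}

\begin{rem}\label{rem:iid}
(i) For every $r>r_0$ and $2<q<\infty$, the inequality $\|f\|_q\le\|f\|_2^{2/q}\|f\|_\infty^{1-2/q}$ and the proof above give \eqref{old:upper} without the term $3(r+\frac1\theta+\frac1q-1)$.

(ii) With probability tending to one, $m$ independent uniform points leave an empty slab of width $\asymp(\log m)/m$ in the first coordinate. A smooth bump in this slab shows that the worst-case $L_2$-error of any algorithm using these points is $\gtrsim(m/\log m)^{-(r+\alpha)}$. This exceeds the optimal order whenever $(d-2)r<\alpha$, and so always for $d=2$.

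(iii) The point sets above are not explicit. For $2<q<\infty$ they contain very close points, and we make no claim about stability under noise.
\end{rem}

\subsection{Dimension one and small smoothness}

For $0<\theta<2$ let
\[
\gamma_\theta=\frac12-\frac1\theta\log_2\int_0^1|1+e^{2\pi\mathrm it}|^\theta\,dt .
\]
This number is positive, because the $L_\theta$-norm of $1+e^{2\pi\mathrm it}$ is smaller than its $L_2$-norm $\sqrt2$. For example, $\gamma_1=\log_2(\pi/\sqrt8)\approx0.15$.

\begin{theorem}\label{thm:gap}
Let $d\ge1$, $0<\theta<2$, $r>(1-1/\theta)_+$ and $0<\gamma<\gamma_\theta$. Then, with a constant depending also on $\gamma$,
\[
\varrho_m(S^r_\theta\ca)_{L_2}\gtrsim m^{-(r+\frac1\theta-\frac12)}(\log m)^\gamma .
\]
\end{theorem}

The proof uses Szemer\'edi's cube argument \cite{Sze}. It is an analogue on the circle of Bourgain's example for the Walsh system, see \cite{Tal,GMPT}.

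\begin{proof}
Fix a real trigonometric polynomial $\pi_0(t)\ge|1+e^{2\pi\mathrm it}|^\theta$ of degree $T\ge1$ with $\int\pi_0\le2^{\theta(1/2-\gamma)}$. Given $m$ points, with $m$ large, choose a prime $P\in[2m,4m]$. Let $E_0\subset\Z_P$ be the set of all $a$ for which $(a/P,(a+1)/P)$ contains no first coordinate of a point. Its density is at least $1/2$.

Put $\beta_j=2^{1-2^{j+1}}$, so that $\beta_0=1/2$ and $\beta_{j-1}^2=2\beta_j$. We choose $b_1,b_2,\ldots\in\Z_P$ such that
\begin{itemize}
\item $E_j=E_{j-1}\cap(E_{j-1}-b_j)$ has density at least $\beta_j$;
\item $\sum_{i\le j}z_ib_i\ne0$ in $\Z_P$ for all non-zero $z\in\{-T,\dots,T\}^j$.
\end{itemize}
Averaged over $b_j$, the density of $E_j$ is at least $2\beta_j$. So at least $\beta_jP$ values of $b_j$ satisfy the first condition. The second excludes at most $(2T+1)^j$ values. We can therefore continue up to $j=\lfloor\log_2\log_2P\rfloor-2$, where still $\beta_jP\ge\sqrt P$.

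Take $a\in E_j$. The $2^j$ residues $a+\sum_i\epsilon_ib_i$ with $\epsilon_i\in\{0,1\}$ are distinct and lie in $E_0$. Fix $0\ne\varphi\in C_c^\infty(0,1)$, and let $f(\bx)$ be the sum of $\varphi(Px_1-a')$ over these residues $a'\in\{0,\dots,P-1\}$. Then $f$ vanishes at all points and $\|f\|_2\asymp P^{-1/2}2^{j/2}$. Its only non-zero Fourier coefficients satisfy
\[
|\hat f(k,0,\dots,0)|=P^{-1}|\hat\varphi(k/P)|\prod_{i\le j}|1+e^{2\pi\mathrm ikb_i/P}| .
\]
By the second condition, the sum of $\prod_i\pi_0(kb_i/P)$ over any $P$ consecutive integers $k$ equals $P(\int\pi_0)^j$. Since $\hat\varphi$ decays rapidly,
\[
\|f\|_{S^r_\theta\ca}\lesssim P^{r-1+1/\theta}2^{j(1/2-\gamma)}.
\]
The quotient of the two norms is $\gtrsim P^{-(r+\alpha)}2^{j\gamma}$, and $2^j\asymp\log m$.
\end{proof}

\subsection{Besov spaces}

For $\bj\in\N_0^d$ let $f_\bj$ be the part of the Fourier series of $f$ with $\lfloor2^{j_i-1}\rfloor\le|k_i|<2^{j_i}$ for all $i$. The Besov space with mixed smoothness has the quasi-norm $\|f\|_{S^r_{p,\theta}B}=(\sum_\bj2^{r\theta|\bj|}\|f_\bj\|_p^\theta)^{1/\theta}$.

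\begin{cor}\label{cor:besov}
Let $d\ge2$, $0<\theta<2\le p<\infty$ and $r>r_0+\frac1\theta-\frac12$. Then
\[
\varrho_m(S^r_{p,\theta}B)_{L_2}\asymp m^{-r}(\log m)^{(d-1)(r+\frac12-\frac1\theta)}.
\]
\end{cor}

\begin{proof}
The upper bound follows from Theorem \ref{thm:main} and the embedding $S^r_{p,\theta}B\hookrightarrow S^{r-\alpha}_\theta\ca$ of \cite[Theorem 5.3]{MSU}.

For the lower bound take $K$ as in the proof of Theorem \ref{thm:main}. Let $f$ be the sum of an orthonormal basis of $K$ with random signs, so that $\|f\|_2\asymp\sqrt N$. There are $O(n^{d-1})$ non-zero blocks $f_\bj$, all with $|\bj|=n+d$. Each value $f_\bj(\bx)$ is a Rademacher sum of variance at most $2^n$. By Khintchine's inequality the mean of $\|f_\bj\|_p^\theta$ is $O(2^{n\theta/2})$. Hence for some signs
\[
\|f\|_{S^r_{p,\theta}B}\lesssim2^{n(r+1/2)}n^{(d-1)/\theta}\asymp2^{nr}n^{(d-1)\alpha}\|f\|_2 ,
\]
and \eqref{radius} completes the proof.
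\end{proof}

\end{document}
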